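# Optimal teleportation with two decaying atoms in cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well a qubit can be teleported through two atoms with cavity-assisted coupling $\Omega$ and spontaneous decay constant $\gamma$, when arbitrary local drives, measurements and feedback are allowed. We prove a differential inequality for the negativity that holds for every two-atom state and bounds the fidelity of every such protocol. The bound is asymptotically attained for strong decay. With a preparation time $T$, the optimal fidelity exceeds $2/3$ by $(\Omega^2/6\gamma^2)(1-e^{-2\gamma T})$ to leading order, and a constant resonant drive achieves this value. The gain is more than eight times the best obtainable from the free evolution studied by Munhoz *et al* (2005), even with optimal filtering. We also treat thermal reservoirs, weak decay and local quantum memories.

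## 1. Introduction

Quantum teleportation [1] transfers an unknown qubit by means of a shared entangled pair and a classical message. Without entanglement, the average fidelity cannot exceed $2/3$ [2]. When the pair is produced by a weak interaction between decaying systems, one would like to know how far above this value the fidelity can be brought.

In cavity quantum electrodynamics (QED), two atoms can be entangled by exchanging virtual photons with a detuned mode [3, 4]. Munhoz, Roversi, Vidiella-Barranco and Semião [5] added spontaneous emission to this scheme. They considered the initial state $|eg\rangle$, free evolution for the times that would ideally produce a Bell state, and standard teleportation. They found that the classical value is exceeded only if $\gamma<\Omega\ln 4/\pi$.

This limit depends on the protocol. Every entangled two-qubit state beats $2/3$ after suitable local filtering [6], and the state of [5] is entangled for every $\gamma$. Local drives can sustain entanglement against decay [7], and Li and Paraoanu [8] found the stationary state of the driven exchange model. Particular feedback schemes have also been shown to increase stationary entanglement [9].

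Less is known about upper bounds. There are criteria that decide whether a noisy interaction can entangle at all [10–12], and bounds on instantaneous entangling rates [13, 14]. Sauer *et al* [15] optimized stationary and time-averaged entanglement over Hamiltonians of unrestricted strength, without feedback. For noninteracting qubits, the decay of the concurrence obeys a general inequality [16]. None of these results gives the best fidelity attainable with a given coupling and a given decay rate.

Here we bound that fidelity over all protocols based on local operations and classical communication (LOCC), and determine it to leading order for strong decay. The new ingredient is inequality (10), which controls the creation and the loss of negativity at the same time. It leads to the bound (19), valid for all parameters, and to our main result, the optimal fidelity (21). In particular, the driven state of [8] turns out to be asymptotically optimal, even against adaptive measurements.

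## 2. The Master Equation and Its Partial Transpose

Alice holds atom 1 and Bob holds atom 2. We write $|g\rangle=|0\rangle$, $|e\rangle=|1\rangle$, $\sigma=|g\rangle\langle e|$ and $N=\sigma_1^\dagger\sigma_1+\sigma_2^\dagger\sigma_2$, and set $\hbar=1$. In the frame rotating at the cavity-shifted atomic frequency, the dispersive Hamiltonian of [3] is $H=\Omega(\sigma_1^\dagger\sigma_2+\sigma_1\sigma_2^\dagger)$, with $\Omega>0$. The master equation is

$$
\dot\rho=\mathcal L_{\bar n}\rho=-i[H,\rho]+2\gamma\sum_{j=1,2}\Big((\bar n+1)\mathcal D[\sigma_j]+\bar n\,\mathcal D[\sigma_j^\dagger]\Big)\rho , \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\bar n$ is the thermal occupation of the atomic reservoirs. The model of [5] is the case $\bar n=0$. We define

$$
k=\frac{\Omega}{\gamma},\qquad n_c=\frac{\sqrt{1+k^2}-1}{2},\qquad \alpha=\sqrt{n_c+1},\qquad \beta=\sqrt{n_c}, \tag{2}
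$$

so that $2\gamma\alpha\beta=\Omega$ and $n_c\le k^2/4$.

A *protocol* starts from a separable state at time $0$ and interrupts the evolution (1) by finitely many instantaneous LOCC operations. These operations, and their timing, may depend on all earlier outcomes. They may use fresh local ancillas, but only the two atoms and classical records are kept between operations. (Quantum memories are admitted in section 5.) The emitted photons are not collected. Continuous drives and continuous feedback are included as limits of such sequences.

At a time $T$ fixed in advance, Alice receives an unknown qubit, and the parties teleport it by any LOCC procedure. No outcome may be discarded. We denote by $F_*(T)$ the supremum over protocols of the fidelity, averaged over outcomes and uniformly over pure inputs. Since the parties may wait before starting, $F_*(T)$ is nondecreasing in $T$.

Let $\tau$ be the partial transpose of $\rho$ on atom 2. The transposition leaves the form of the dissipators unchanged and turns $-i[H,\rho]$ into

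$$
-i\Omega\big(\sigma_1^\dagger\tau\sigma_2^\dagger+\sigma_1\tau\sigma_2-\sigma_2^\dagger\tau\sigma_1^\dagger-\sigma_2\tau\sigma_1\big).
$$

These are the cross terms of $2\gamma\sum_jK_j\tau K_j^\dagger$ for the operators

$$
K_1=\alpha\sigma_1+i\beta\sigma_2^\dagger,\qquad K_2=\alpha\sigma_2-i\beta\sigma_1^\dagger . \tag{3}
$$

With $\mathcal J\tau=\sum_j(\sigma_j\tau\sigma_j^\dagger+\sigma_j^\dagger\tau\sigma_j)$, equation (1) therefore becomes

$$
\dot\tau=2\gamma\Big[\sum_jK_j\tau K_j^\dagger-(n_c-\bar n)\mathcal J\tau-\tfrac12\{N,\tau\}-2\bar n\,\tau\Big]. \tag{4}
$$

The idea of transposing the generator goes back at least to Benatti *et al* [10].

## 3. Dynamics in the Lossy Case

We first bound the entanglement of an arbitrary evolving state, and then exhibit states that approach the bound.

### 3.1 Growth of the Negativity

For two qubits, $\tau$ has at most one negative eigenvalue [17]. The negativity is thus $\nu=\max\{0,-\lambda_{\min}(\tau)\}$. If $\lambda_{\min}>0$, then $\nu$ stays zero for a while. Otherwise the right derivative of $-\lambda_{\min}$ is the largest value of $-\langle x|\dot\tau|x\rangle$ over unit vectors with $\tau x=-\nu x$.

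Fix such a vector, $x=\sum x_{ij}|ij\rangle$, and put $q(y)=\langle y|\tau|y\rangle$. Equation (4) gives

$$
-\langle x|\dot\tau|x\rangle=2\gamma\Big[(n_c-\bar n)S-q(y_1)-q(y_2)-\nu\langle x|N|x\rangle-2\bar n\nu\Big], \tag{5}
$$

where $y_j=K_j^\dagger x$ and $S=\sum_j[q(\sigma_jx)+q(\sigma_j^\dagger x)]$. We shall use the fact that $q$ is nonnegative on product vectors:

$$
q(a\otimes b)=\langle a\otimes b^*|\rho|a\otimes b^*\rangle\ge0. \tag{6}
$$

We begin with $S$. Its four arguments are product vectors, so (6) gives $S=\sum_l\langle\chi_l|\rho|\chi_l\rangle$, with

$$
\chi_1=|0\rangle\otimes(x_{10}^*,x_{11}^*),\quad \chi_2=|1\rangle\otimes(x_{00}^*,x_{01}^*),\quad \chi_3=(x_{01},x_{11})\otimes|0\rangle,\quad \chi_4=(x_{00},x_{10})\otimes|1\rangle .
$$

For any complex numbers $c_l$,

$$
\Big\|\sum_lc_l\chi_l\Big\|^2=|c_1x_{10}^*+c_3x_{01}|^2+|c_1x_{11}^*+c_4x_{00}|^2+|c_2x_{00}^*+c_3x_{11}|^2+|c_2x_{01}^*+c_4x_{10}|^2 .
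$$

Applying the Cauchy–Schwarz inequality to each term bounds the sum by $\|x\|^2\sum_l|c_l|^2$. Hence $\sum_l|\chi_l\rangle\langle\chi_l|\le1$, and

$$
0\le S\le1. \tag{7}
$$

We turn to the damping terms in (5). The factor $\langle x|N|x\rangle=1-|x_{00}|^2+|x_{11}|^2$ can be arbitrarily small, so it does not by itself give a uniform decay rate. The missing part comes from $q(y_1)+q(y_2)$.

Let $D(y)=y_{00}y_{11}-y_{01}y_{10}$, and let $D(y,y')$ be the associated symmetric bilinear form. A vector is a product exactly when $D(y)=0$. In the order $00,01,10,11$, the components of $y_1$ and $y_2$ are

$$
y_1=(-i\beta x_{01},\ 0,\ \alpha x_{00}-i\beta x_{11},\ \alpha x_{01}),\qquad
y_2=(i\beta x_{10},\ \alpha x_{00}+i\beta x_{11},\ 0,\ \alpha x_{10}).
$$

Substitution gives

$$
D(x,y_1)=D(x,y_2)=0,\qquad 2D(y_1,y_2)=-(\alpha^2x_{00}^2+\beta^2x_{11}^2). \tag{8}
$$

Suppose that $\nu>0$. By (6), $x$ is not a product, so $0<|D(x)|\le\frac12$. Take any $y$ in the span of $y_1$ and $y_2$, and choose $\mu$ with $\mu^2=-D(y)/D(x)$. By (8), both $y+\mu x$ and $y-\mu x$ are product vectors. Therefore

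$$
0\le q(y+\mu x)+q(y-\mu x)=2q(y)-2|\mu|^2\nu ,
$$

which implies $q(y)\ge2\nu|D(y)|$. The last inequality also holds when $\nu=0$, since then $\tau\ge0$.

We apply it to $y_\pm=(y_1\pm y_2)/\sqrt2$. We have $q(y_+)+q(y_-)=q(y_1)+q(y_2)$ and $D(y_+)-D(y_-)=2D(y_1,y_2)$, so

$$
q(y_1)+q(y_2)\ge2\nu\,|\alpha^2x_{00}^2+\beta^2x_{11}^2|\ge\nu\big(|x_{00}|^2-|x_{11}|^2\big)=\nu\big(1-\langle x|N|x\rangle\big). \tag{9}
$$

The second inequality is trivial if $|x_{00}|<|x_{11}|$. Otherwise it follows from the triangle inequality and $\alpha^2=\beta^2+1$.

We insert (7) and (9) into (5) and drop the term $-2\bar n\nu$. Writing $(r)_+=\max\{r,0\}$, we find that for every two-atom state the right derivative of the negativity obeys

$$
\dot\nu\le2\gamma\big[(n_c-\bar n)_+-\nu\big]. \tag{10}
$$

For $\Omega=0$, this says that local decay contracts the negativity at least as fast as $e^{-2\gamma t}$.

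### 3.2 Driven Atoms

**Short times.** Prepare both atoms in $|a\rangle=\sqrt{1-u}\,|g\rangle+\sqrt u\,|e\rangle$, and let $|b\rangle=-\sqrt u\,|g\rangle+\sqrt{1-u}\,|e\rangle$. The overlap of $\rho$ with the maximally entangled state $(|aa\rangle+i|bb\rangle)/\sqrt2$ is

$$
f=\tfrac12-\tfrac12\big(\rho_{ab,ab}+\rho_{ba,ba}\big)+\operatorname{Im}\rho_{bb,aa}.
$$

Since $\langle b|\sigma|a\rangle=-u$ and $\langle b|\sigma^\dagger|a\rangle=1-u$, equation (1) gives $f(0)=\frac12$ and

$$
\dot f(0)=2\Omega u(1-u)-2\gamma\big[(\bar n+1)u^2+\bar n(1-u)^2\big].
$$

The choice $u=\beta/(\alpha+\beta)$ yields

$$
\dot f(0)=2\gamma(n_c-\bar n)\,\frac{\alpha^2+\beta^2}{(\alpha+\beta)^2}. \tag{11}
$$

**The stationary state.** Now let $\bar n=0$ and drive both atoms resonantly, replacing $H$ by

$$
H_d=H+\sum_j\big(E\sigma_j^\dagger+E^*\sigma_j\big),\qquad E=(i\gamma-\Omega)s,\quad s>0. \tag{12}
$$

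The stationary state was obtained in [8]. We verify it in a factorized form of the type used by Roberts and Clerk [18]. In the basis $gg,eg,ge,ee$, with $w=s^2(1+ik)$, let

$$
\rho_s=\frac{\Phi\Phi^\dagger}{\Lambda},\qquad
\Phi=\begin{pmatrix}1&s&s&w\\ s&0&w&0\\ s&w&0&0\\ w&0&0&0\end{pmatrix},\qquad \Lambda=1+4s^2+4|w|^2 . \tag{13}
$$

Put $M=H_d-i\gamma N$. Using $E+(\Omega-i\gamma)s=0$ and $Es=i\gamma w$, we find

$$
M\Phi=\begin{pmatrix}2E^*s&E^*w&E^*w&0\\ E^*w&(\Omega+i\gamma)w&0&Ew\\ E^*w&0&(\Omega+i\gamma)w&Ew\\ 0&Ew&Ew&0\end{pmatrix}.
$$

This matrix is symmetric, as are $\Phi$ and $\sigma_j\Phi$. Hence $M\Phi=\Phi M^T$ and $\sigma_j\Phi=\Phi\sigma_j^\dagger$. The driven generator therefore maps $\Phi\Phi^\dagger$ to $\Phi(-iM^T+iM^*+2\gamma N)\Phi^\dagger=0$, so $\rho_s$ is stationary.

Let $X=\sigma+\sigma^\dagger$, $Y=i(\sigma^\dagger-\sigma)$ and $Z=1-2\sigma^\dagger\sigma$, and let $P_S$ project onto the singlet. We define

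$$
A=\frac1{\sqrt2}\left(\frac{X-2sZ}{\sqrt{1+4s^2}}-Y\right),\qquad G=-P_S-\tfrac12A\otimes A . \tag{14}
$$

The operator $G+\frac12$ projects onto the triplet state with $A\otimes A=-1$, which is maximally entangled. The correlations of (13) are symmetric under exchange of the atoms, and are given by

$$
\Lambda\langle XX\rangle=4s^2,\quad \Lambda\langle XZ\rangle=2s,\quad \Lambda\langle ZZ\rangle=1,\quad \Lambda\langle XY\rangle=2ks^2,\quad \langle YY\rangle=\langle YZ\rangle=0,\quad \Lambda\langle P_S\rangle=|w|^2 .
$$

It follows that

$$
g_s\equiv\operatorname{Tr}\rho_sG=\frac{ks^2(1+4s^2)^{-1/2}-s^4(1+k^2)}{1+4s^2+4s^4(1+k^2)} . \tag{15}
$$

For every $k>0$, this is positive when $s$ is small enough. For small $k$ we choose $s^2=k/2$, which gives $g_s=k^2/4+O(k^3)$.

**Approach to the stationary state.** We keep $s^2=k/2$, with $k$ small, and allow $0\le\bar n\le k^2/4$. All estimates below are uniform in $t$ and $\bar n$.

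Prepare each atom in the pure state with Bloch vector $(2s,0,1)/\sqrt{1+4s^2}$. This state has $\langle A\rangle=0$, so $\operatorname{Tr}\rho(0)G=0$. Let $\delta(t)=\rho(t)-\rho_s$, where $\rho_s$ is still the zero-temperature state (13).

We first estimate $\delta(0)$. We have $\Phi=\Phi_1\otimes\Phi_1+O(k^2)$, with $\Phi_1=\left(\begin{smallmatrix}1&s\\ s&0\end{smallmatrix}\right)$. The state proportional to $\Phi_1^2$ has Bloch vector $(2s,0,1)/(1+2s^2)$, which differs from the prepared one by $O(s^4)$. Thus $\delta(0)=O(k^2)$. Moreover, both $\rho(0)$ and $\rho_s$ give $|ee\rangle$ the population $s^4[1+O(k)]$, so $\langle ee|\delta(0)|ee\rangle=O(k^3)$.

Let $\mathcal L_d$ be the driven generator, and let $\mathcal L^{(0)}$ be the generator (1) with $\Omega=\bar n=0$. Then $\mathcal L_d=\mathcal L^{(0)}+O(\gamma k^{1/2})$ and

$$
\dot\delta=\mathcal L_d\delta+r,\qquad r=2\gamma\bar n(\mathcal J-2)\rho_s=O(\gamma k^2).
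$$

On traceless operators, $\mathcal L^{(0)}$ is diagonalizable with eigenvalues at most $-\gamma$. For small $k$, Grönwall's inequality then shows that $e^{t\mathcal L_d}$ has norm $O(e^{-\gamma t/2})$ on these operators. Consequently $\delta(t)=O(k^2)$ at all times.

Let $G_0$ be the value of $G$ at $s=0$, so that $G=G_0+O(k^{1/2})$, and let $P=|ee\rangle\langle ee|$. Under the adjoint of $\mathcal L^{(0)}$, the operators $X$ and $Y$ decay at rate $\gamma$, while $P_S$ is mapped to $2\gamma(P-P_S)$. Hence

$$
\mathcal L^{(0)\dagger}G_0=-2\gamma(G_0+P),\qquad \mathcal L^{(0)\dagger}P=-4\gamma P . \tag{16}
$$

From $\rho_s=|gg\rangle\langle gg|+O(k^{1/2})$ we also get $\operatorname{Tr}rG=-2\gamma\bar n+O(\gamma k^{5/2})$ and $\operatorname{Tr}rP=O(\gamma k^{5/2})$. The quantities $p=\operatorname{Tr}\delta P$ and $d=\operatorname{Tr}\delta G$ thus satisfy

$$
\dot p=-4\gamma p+O(\gamma k^{5/2}),\qquad \dot d=-2\gamma(d+p+\bar n)+O(\gamma k^{5/2}). \tag{17}
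$$

The first equation gives $p=O(k^{5/2})$. Integrating the second from $d(0)=-g_s$, we obtain

$$
\operatorname{Tr}\rho(t)G=\big[k^2/4-\bar n+O(k^{5/2})\big]\big(1-e^{-2\gamma t}\big). \tag{18}
$$

## 4. Fidelity of Teleportation

We use two published facts about a two-qubit resource.

- Standard teleportation with a state of overlap $f$ with a maximally entangled state has fidelity $(2f+1)/3$. The optimal LOCC fidelity is given by the same formula, with $f$ maximized over trace-preserving LOCC operations [19].
- The negativity does not increase on average under LOCC, and the maximized overlap is at most $\frac12+\nu$ [20].

Together they give $F\le\frac23+\frac23\nu$.

By (10), the quantity $e^{2\gamma t}[\nu-(n_c-\bar n)_+]$ does not increase during free evolution. Nor does its average increase at a control step, whenever that step is made. It starts at $-(n_c-\bar n)_+$, and all branches of a protocol end at the same time $T$. The average final negativity is therefore at most $(n_c-\bar n)_+(1-e^{-2\gamma T})$. For all $\Omega$, $\gamma$, $\bar n$ and $T$, we conclude that

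$$
F_*(T)\le\frac23+\frac23\,(n_c-\bar n)_+\big(1-e^{-2\gamma T}\big). \tag{19}
$$

If $\bar n<n_c$, the slope (11) is positive. The parties then beat $2/3$ by preparing $|aa\rangle$ shortly before $T$. Hence, for every $T>0$,

$$
F_*(T)>\frac23\quad\Longleftrightarrow\quad 2\gamma\sqrt{\bar n(\bar n+1)}<\Omega . \tag{20}
$$

This threshold is of the kind studied in [10–12], and it disappears at zero temperature. Equation (11) also shows that the initial slope in (19) is correct within a factor of two for all parameters.

We now combine the upper bound with the driven protocol. For $\bar n\le k^2/4$, equations (18) and (19) agree to leading order, since $n_c=k^2/4+O(k^4)$. For larger $\bar n$, equation (19) gives $F_*=2/3$. This proves our main result: as $\Omega/\gamma\to0$,

$$
\boxed{\,F_*(T)=\frac23+\frac23\big(1-e^{-2\gamma T}\big)\left[\Big(\frac{\Omega^2}{4\gamma^2}-\bar n\Big)_++O\Big(\big(\Omega/\gamma\big)^{5/2}\Big)\right]} \tag{21}
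$$

uniformly in $T>0$ and $\bar n\ge0$. For $\bar n=0$ and $T\to\infty$, the driven state converges to $\rho_s$. We may then use (15) in place of (18), which gives

$$
F_*(\infty)=\frac23+\frac{\Omega^2}{6\gamma^2}+O\Big(\frac{\Omega^3}{\gamma^3}\Big). \tag{22}
$$

A constant drive of amplitude $|E|\simeq\sqrt{\Omega\gamma/2}$, followed by standard teleportation, attains this value. No filtering or feedback scheme can improve the leading term.

**Comparison with free evolution.** At $\bar n=0$, the preparation of [5] produces

$$
\rho=\eta\,|\psi\rangle\langle\psi|+(1-\eta)|gg\rangle\langle gg|,\qquad |\psi\rangle=\cos\Omega t\,|eg\rangle-i\sin\Omega t\,|ge\rangle, \tag{23}
$$

where $\eta=e^{-\theta}$ and $\theta=2\gamma t$. Following [6], we add $R\,|ee\rangle\langle ee|$ to this state, with $R=\eta^2\cos^2\Omega t\,\sin^2\Omega t/(1-\eta)$. The sum has a positive partial transpose, so no LOCC processing of (23) gives an overlap above $(1+R)/2$. Using $1-e^{-\theta}\ge\theta e^{-\theta/2}$, we find

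$$
R\le\frac{k^2}{4}\,\theta e^{-3\theta/2}\le\frac{k^2}{6e},\qquad\text{and hence}\qquad F-\frac23\le\frac1{3e}\,\frac{\Omega^2}{6\gamma^2}. \tag{24}
$$

The optimal gain (22) is thus asymptotically at least $3e\approx8.15$ times that of (23), even when the interaction time and the filter are both optimized.

**Weak decay.** The bound (19) exceeds $1$ for large $k$ and $T$, so this regime needs a different argument. Let $\bar n=0$ and $\gamma\le\Omega/2$. Since $F_*$ is nondecreasing, it suffices to bound it for $T\ge1/(3\Omega)$.

We decompose the initial state into pure product states, unravel (1) into quantum jumps, and refine every LOCC operation into its product Kraus operators. Each trajectory is then a pure state $\psi$, with concurrence $C=2|D(\psi)|$ [21]. This record is used only in the analysis and does not influence the protocol.

Let $m=\langle\psi|N|\psi\rangle$. Each atom's excited population is at least the smaller Schmidt weight, which is at least $C^2/4$. Hence $m\ge C^2/2$. Jumps occur at rate $2\gamma m$ and reset $C$ to zero. Between jumps, the unnormalized vector evolves under $H-i\gamma N$, and its determinant obeys $\dot D=-2\gamma D+i\Omega(\psi_{01}^2+\psi_{10}^2)$. After normalization this gives

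$$
\dot C\le2\Omega+2\gamma(m-1)C .
$$

During the final interval of length $1/(3\Omega)$, put $v=1-3\Omega(T-t)$ and $z=(v-C)_+$. The function $z^2$ is convex and nonincreasing in $C$, and LOCC cannot increase the average of $C$. Control steps therefore cannot decrease the average of $z^2$. During free evolution, its expected rate of change is at least

$$
2\Omega z+4\gamma zC(1-m)+2\gamma m(v^2-z^2).
$$

If $z=0$, then $C\ge v$ and this rate is at least $\gamma v^4$. If $z>0$, then $v=z+C$ and the rate equals

$$
2\Omega z+4\gamma zC+2\gamma mC^2\ \ge\ 2\Omega z+\gamma(v-z)^4\ \ge\ \gamma v^4 ,
$$

where we used $(v-z)^4\ge v^4-4z$ and $\Omega\ge2\gamma$.

Integration shows that the average of $(1-C)^2$ at time $T$ is at least $\gamma/(15\Omega)$. The same then holds for the average of $1-C$. A pure state has $\nu=C/2$, so $1-F\ge\gamma/(45\Omega)$. On the other hand, the state (23) at $t=\pi/4\Omega$ has $f=e^{-\pi\gamma/2\Omega}$. For $\gamma\le\Omega/2$ and $T\ge\pi/4\Omega$, we thus have

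$$
\frac{\gamma}{45\,\Omega}\le1-F_*(T)\le\frac{\pi\gamma}{3\,\Omega}. \tag{25}
$$

In this regime, control can reduce the error of the scheme of [5] by at most a constant factor.

## 5. Entanglement Stored in Memories

Suppose now that Alice and Bob also have noiseless local memories. They can then accumulate pairs and distill them. The relevant quantity is the largest number $Q$ of qubits per unit time that can be teleported with fidelity tending to one. We bound it by comparison with a process that preserves positivity of the partial transpose (PPT), in the spirit of [22].

For $\bar n\ge n_c$, equation (4) generates a completely positive evolution of $\tau$. PPT states then remain PPT, also in the presence of memories. For $\bar n<n_c$, we have

$$
\mathcal L_{n_c}+4\gamma(n_c-\bar n)=\mathcal L_{\bar n}+2\gamma(n_c-\bar n)\mathcal J .
$$

Since $\mathcal J$ is completely positive, the Dyson series shows that $e^{4\gamma(n_c-\bar n)t}e^{t\mathcal L_{n_c}}-e^{t\mathcal L_{\bar n}}$ is completely positive. We replace every free interval of a protocol by this larger map. The final state is then bounded above by $e^{4\gamma(n_c-\bar n)_+T}$ times a PPT state.

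A PPT state has overlap at most $1/d$ with a maximally entangled state of Schmidt rank $d$ [23]. Therefore

$$
Q\le\frac{4\gamma\,(n_c-\bar n)_+}{\ln2}, \tag{26}
$$

and at any higher rate the fidelity decays exponentially with $T$. In particular, memories do not move the threshold (20).

For a lower bound at $\bar n=0$, the parties repeatedly produce and store the state (23). The hashing inequality [24] states that $S(\rho_1)-S(\rho)$ Bell pairs per copy can be distilled, where $S$ here denotes the von Neumann entropy in bits. For (23), this equals $h(\eta\cos^2\Omega t)-h(\eta)$, with $h$ the binary entropy. Taking $\eta=4/5$ gives $\frac85\Omega^2t^2+O(k^4)$ pairs in the time $t=\ln(5/4)/2\gamma$. Together with (26), this yields

$$
\frac45\ln\frac54\,\big[1+O(k^2)\big]\,\frac{\Omega^2}{\gamma}\ \le\ Q\ \le\ \frac1{\ln2}\,\frac{\Omega^2}{\gamma}. \tag{27}
$$

The two constants are approximately $0.18$ and $1.44$.

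## 6. Conclusions

We have bounded the teleportation fidelity of two decaying, exchange-coupled atoms under arbitrary local control and feedback. For strong decay the bound is asymptotically exact, at every preparation time and reservoir temperature. At zero temperature, the limit $\gamma<\Omega\ln4/\pi$ of [5] is replaced by the optimal law $F_*=\frac23+\frac{\Omega^2}{6\gamma^2}+O(\Omega^3/\gamma^3)$, which a constant drive attains.

For weak decay we have shown that the optimal error is of order $\gamma/\Omega$. With memories and strong decay, the optimal rate is of order $\Omega^2/\gamma$. We have not determined the sharp constants in these last two statements, nor the exact fidelity when $\gamma$ and $\Omega$ are comparable.

## References

[1] Bennett C H *et al* 1993 *Phys. Rev. Lett.* **70** 1895

[2] Massar S and Popescu S 1995 *Phys. Rev. Lett.* **74** 1259

[3] Zheng S B and Guo G C 2000 *Phys. Rev. Lett.* **85** 2392

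[4] Osnaghi S *et al* 2001 *Phys. Rev. Lett.* **87** 037902

[5] Munhoz P P, Roversi J A, Vidiella-Barranco A and Semião F L 2005 arXiv:quant-ph/0504159

[6] Verstraete F and Verschelde H 2003 *Phys. Rev. Lett.* **90** 097901

[7] Çakir Ö, Klyachko A A and Shumovsky A S 2005 *Phys. Rev.* A **71** 034303

[8] Li J and Paraoanu G S 2009 *New J. Phys.* **11** 113020

[9] Mancini S and Wang J 2004 arXiv:quant-ph/0410212; Rafiee M, Nourmandipour A and Mancini S 2017 arXiv:1704.02235; Diotallevi G F *et al* 2023 arXiv:2309.07696

[10] Benatti F, Floreanini R and Piani M 2003 *Phys. Rev. Lett.* **91** 070402

[11] Li A, Miki D and Chen Y 2026 arXiv:2605.26215

[12] Wang Y-X, Pedernales J S and Plenio M B 2026 arXiv:2611.05044

[13] Dür W *et al* 2001 *Phys. Rev. Lett.* **87** 137901

[14] Vershynina A 2015 arXiv:1505.00416

[15] Sauer S, Gneiting C and Buchleitner A 2013 *Phys. Rev. Lett.* **111** 030405

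[16] Konrad T *et al* 2008 *Nature Phys.* **4** 99

[17] Sanpera A, Tarrach R and Vidal G 1998 *Phys. Rev.* A **58** 826

[18] Roberts D and Clerk A A 2023 arXiv:2307.06946

[19] Horodecki M, Horodecki P and Horodecki R 1999 *Phys. Rev.* A **60** 1888

[20] Vidal G and Werner R F 2002 *Phys. Rev.* A **65** 032314

[21] Wootters W K 1998 *Phys. Rev. Lett.* **80** 2245

[22] Campbell E T 2010 arXiv:1007.1445; Bäuml S, Das S and Wilde M M 2018 *Phys. Rev. Lett.* **121** 250504

[23] Rains E M 1999 *Phys. Rev.* A **60** 179

[24] Devetak I and Winter A 2005 *Proc. R. Soc.* A **461** 207
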